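\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Bertrand's theorem near a single orbit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If all motions of a continuous central force close to one given motion, circular or not, are periodic, then the force is harmonic or Newtonian on the region swept by that motion. When the force is differentiable almost everywhere, a set of periodic motions of positive measure already forces one of these laws on an annulus. The main step shows that it suffices for the angular period to be stationary to third order at one non-circular orbit, and this order is optimal.
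\end{abstract}

\section{Introduction and main results}

Under the laws of Hooke and Newton every motion close to a circular one is periodic, and by Bertrand's theorem~\cite{Bertrand} no other attractive central force has this property. We refer to~\cite{Albouy,Fejoz,ZKF} for proofs and history. Ortega and Rojas~\cite{OR} used Urabe's theory of isochronous centers~\cite{Urabe} to prove the theorem for forces of class $C^1$, with the hypothesis imposed near all circular motions. For analytic forces one circular motion is enough, see~\cite{Fejoz} and~\cite[Theorem~A.1]{BFS}. In these works the information is obtained at the circular motions, where the angular period can be computed from the derivatives of the potential.

In this paper we show that circular motions are not needed. The theorem holds near an arbitrary orbit, for forces which are only continuous, and under a much weaker condition than the periodicity of all nearby solutions. As in~\cite{OR} we begin with the families of potentials
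\begin{equation}\label{family}
V_{\lambda}(x)=\frac{x^2}{2}+\lambda\Phi(x),\quad x\in(0,\infty),\ \lambda>0,
\end{equation}
but we only ask that $\Phi\in C^1(0,\infty)$. An interval $[a,b]\subset(0,\infty)$ will be called an \emph{oscillation} of $V_{\lambda_0}$ with energy $h_0$ if
\[
V_{\lambda_0}(a)=V_{\lambda_0}(b)=h_0,\qquad V_{\lambda_0}<h_0\text{ on }(a,b),\qquad V_{\lambda_0}'(a)<0<V_{\lambda_0}'(b).
\]
Nothing is assumed on the critical points inside $(a,b)$. For $(h,\lambda)$ close to $(h_0,\lambda_0)$ the oscillation has a $C^1$ continuation $[a(h,\lambda),b(h,\lambda)]$, and the corresponding solution of $\ddot x+V_\lambda'(x)=0$ has minimal period
\[
T(h,\lambda)=\sqrt2\int_{a(h,\lambda)}^{b(h,\lambda)}\frac{dx}{\sqrt{h-V_\lambda(x)}}.
\]
We write $T_0=T(h_0,\lambda_0)$ and $\delta=\abs{h-h_0}+\abs{\lambda-\lambda_0}$. Theorem~1.1 in~\cite{OR} classifies the families with $\Phi\in C^2$ whose members have at most one equilibrium and are isochronous around it with a common period. Our first result replaces this hypothesis by a condition of finite order at one point.

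\begin{thm}\label{jet}
Let $\Phi\in C^1(0,\infty)$ and let $[a,b]$ be an oscillation of $V_{\lambda_0}$ with energy $h_0$. Assume that
\begin{equation}\label{flat}
T(h,\lambda)=T_0+o(\delta^3)\quad\text{as }\delta\to0.
\end{equation}
Then there is $K<0$ such that
\begin{equation}\label{laws}
\Phi'(x)=K\ \text{ on }[a,b]\qquad\text{or}\qquad\Phi'(x)=Kx^{-3}\ \text{ on }[a,b],
\end{equation}
with $T_0=2\pi$ and $T_0=\pi$ respectively. The statement becomes false, even for polynomial $\Phi$, if $o(\delta^3)$ is replaced by $O(\delta^3)$.
\end{thm}

Thus, if $\Phi$ is smooth and~\eqref{laws} fails, some partial derivative of $T$ of order one, two or three is different from zero at $(h_0,\lambda_0)$. To our knowledge this is new also for analytic potentials. In the second result the period is only known on a measurable set.

\begin{thm}\label{density}
Let $\Phi\in C^1(0,\infty)$ and let $[a,b]$ be an oscillation of $V_{\lambda_0}$ with energy $h_0$. Assume that $\Phi'$ is differentiable at the two points $a$ and $b$, and that $(h_0,\lambda_0)$ is a Lebesgue density point of the set $\{T=T_0\}$. Then~\eqref{laws} holds for some $K<0$.
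\end{thm}

We apply these results to the central force problem
\begin{equation}\label{central}
\ddot z=-\phi(\abs z^2)z,\quad z\in\CC\setminus\{0\}.
\end{equation}
The laws $\phi(\eta)=K$ and $\phi(\eta)=K\eta^{-3/2}$, with $K>0$, will be called \emph{exceptional}. In the phase space $(\CC\setminus\{0\})\times\CC$ let $\mathcal P$ be the set of initial conditions of periodic solutions. Let $\mathcal E\subset\mathcal P$ correspond to those periodic solutions which stay in an open annulus $r_1<\abs z<r_2$ where the force coincides with an exceptional law. These solutions are the classical ellipses, and $\mathcal E$ is open.

\begin{thm}[Local Bertrand theorem]\label{bertrand}
Let $\phi:(0,\infty)\to\R$ be continuous.
\begin{enumerate}[$(i)$]
\item The interior of $\mathcal P$ is equal to $\mathcal E$.
\item If $\phi$ is differentiable almost everywhere, then $\mathcal P\setminus\mathcal E$ has Lebesgue measure zero.
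\end{enumerate}
\end{thm}

In particular, for a locally Lipschitz force which is not exceptional on any annulus, almost no motion is periodic. The conclusion has to be local, because the force can be modified at will away from the orbits under consideration. The global statement of~\cite[Theorem~1.2]{OR} follows without any differentiability.\footnote{The exponent of the second potential in Theorem~1.1 and the sign of $K$ in Theorem~1.2 are misprinted in the arXiv version of~\cite{OR}. We use the corrected formulas.}

\begin{cor}\label{global}
Assume that $\phi$ is continuous and positive at some point, and that the initial conditions of all circular motions are interior to $\mathcal P$. Then $\phi$ is an exceptional law on the whole of $(0,\infty)$.
\end{cor}

The closest result to Theorem~\ref{bertrand} that we know is due to Bambusi, Fus\`e and Sansottera~\cite{BFS}. For non-exceptional analytic potentials satisfying some mild conditions they prove that the Hamiltonian is quasiconvex outside analytic hypersurfaces, and for this class $(ii)$ is essentially a consequence of their work. Their argument is an analytic continuation from the circular motions and does not apply to $C^\infty$ forces. Continuous forces were considered by Saa and Venegeroles~\cite{SV}, again around circular motions; they point out that one step in their derivation is not proved. In the opposite direction, Asselle and Baranzini~\cite{AB} constructed non-exceptional forces for which all non-collision orbits on one energy level are periodic. Hence $\mathcal P\setminus\mathcal E$ can contain a hypersurface. We do not know whether $(ii)$ is true for every continuous $\phi$.

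The paper is organized as follows. In Section~\ref{sec:henon} we compare an arbitrary potential with the isochrone potential of H\'enon~\cite{Henon} which is tangent to it at both ends of an oscillation. A certain combination of derivatives of the period turns out to be the integral of a function of constant sign, which vanishes only where the two potentials agree. Theorem~\ref{jet} is deduced in Section~\ref{sec:jet}. Theorem~\ref{density} needs a second positivity argument, based on divided differences, which is given in Section~\ref{sec:density}. Section~\ref{sec:bertrand} deals with the central force problem.

\section{Remarks on H\'enon's theorem}\label{sec:henon}

Let $0<a<b$, $A=a^2$ and $B=b^2$. By a \emph{profile} we mean a $C^1$ function $w$, defined in a neighborhood of $[A,B]$, such that
\[
w(A)=w(B)=0,\qquad w>0\text{ on }(A,B),\qquad w'(A)>0>w'(B).
\]
Let $J\subset(0,\infty)$ be a compact interval containing $[A,B]$ in its interior, with $w<0$ on $J\setminus[A,B]$. Put $\chi(y)=y^{-1/2}$ for $y>0$ and $\chi(y)=0$ for $y\leq0$. For small $(p,q)$ we define
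\[
F_w(p,q)=\int_J\chi\bigl(w(u)+p+qu\bigr)\frac{du}{\sqrt u}.
\]
The function $w(u)+p+qu$ has exactly two zeros $u_-<u_+$ in $J$. Between them it equals $(u-u_-)(u_+-u)R$, where $-R$ is the second divided difference of $w$ at $u_-,u,u_+$. The factor $R$ is positive and continuous up to the end points, and the substitution $u=u_-+(u_+-u_-)\sin^2\theta$ gives $F_w=2\int_0^{\pi/2}(uR)^{-1/2}d\theta$. Hence $F_w$ is continuous. It is smooth or analytic if $w$ is so near $[u_-,u_+]$, and this includes the dependence on additional parameters.

An oscillation $[a,b]$ of $V_{\lambda_0}$ with energy $h_0$ has the profile
\begin{equation}\label{profile}
w(u)=2h_0-u-2\lambda_0\Phi(\sqrt u).
\end{equation}
We take $p=2(h\lambda_0/\lambda-h_0)$ and $q=1-\lambda_0/\lambda$ as analytic coordinates centered at $(h_0,\lambda_0)$. Then $w(u)+p+qu=2(1-q)(h-V_\lambda(\sqrt u))$, and so
\begin{equation}\label{TF}
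T(h,\lambda)=\sqrt{1-q}\,F_w(p,q).
\end{equation}

To each profile $w$ we associate an algebraic one. Let $D$ be the affine function with
\[
D(A)=\frac{B-A}{w'(A)}>0,\qquad D(B)=\frac{A-B}{w'(B)}>0,
\]
and define $k,c\in\R$ by $D(u)=2abk+cu$. With $N(u)=(u-A)(B-u)$ we set
\begin{equation}\label{Q}
Q(u,v)=N(u)-D(u)v-k^2v^2=u(A+B-u-cv)-(ab+kv)^2
\end{equation}
and
\[
w_*=\frac{2N}{D+\sqrt{D^2+4k^2N}}.
\]
Then $w_*$ is an analytic profile, it has the same derivatives as $w$ at $A$ and $B$, and $Q(u,w_*(u))=0$. For $u\in(A,B)$ the function $Q(u,\cdot)$ is strictly decreasing on $[0,\infty)$. Therefore
\begin{equation}\label{sign}
\bigl(v-w_*(u)\bigr)Q(u,v)<0\quad\text{if }u\in(A,B),\ v>0,\ v\neq w_*(u).
\end{equation}
We shrink $J$ so that it serves for both profiles.

\begin{thm}\label{henon}
Let $w$ be a profile and assume that there is a polynomial $P$ such that
\[
F_w(p,q)=P(q)+o\bigl((\abs p+\abs q)^3\bigr)\quad\text{as }(p,q)\to(0,0).
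\]
Then $w=w_*$ on $[A,B]$.
\end{thm}

\begin{rem}
In the variables $X=1/u$, $Y=v/u$ the conic $Q=0$ is the parabola
\[
(abX+kY)^2=(A+B)X-cY-1.
\]
For a central potential $U(r)=\Phi(1/r)$, on the graph of~\eqref{profile} we have $X=r^2$ and $Y=2h_0r^2-1-2\lambda_0r^2U(r)$. The potentials for which $(r^2,r^2U(r))$ describes a parabola are H\'enon's isochrones~\cite{Henon}. They are characterized by the fact that the angular period does not depend on the energy, and it is known that Bertrand's theorem can be deduced from this characterization, see~\cite{SPD,RP,SV}. Theorem~\ref{henon} says that independence of the energy up to third order, at one orbit, is already sufficient.
\end{rem}

We prepare the proof with three lemmas. The first one is the known formula for the angular period of an isochrone (see~\cite{SPD,RP}), which we prove in our notation. The second is based on Abel's inversion, a tool used for Bertrand's problem in~\cite{Tik,SV}. The third rests on the usual differentiation rules for transforms of Radon type.

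\begin{lema}\label{model}
We have $c+2k>0$ and, for small $(p,q)$,
\[
F_{w_*}(p,q)=\frac{\pi}{\Delta}\sqrt{c-2k^2q+2k\Delta},\qquad\text{where }\Delta=\sqrt{1-cq+k^2q^2}.
\]
In particular $F_{w_*}$ does not depend on $p$.
\end{lema}

\begin{proof}
Consider the functions of $x$
\[
v=w_*(x^2),\qquad W=v+p+qx^2,\qquad y=\frac{ab+kv}{x}+kqx.
\]
Then $xy=ab-kp+kW$, and~\eqref{Q} gives $(y-kqx)^2+x^2=A+B-cv$. The latter identity can be written as
\[
\Delta^2x^2+y^2=A+B+cp+2kq(ab-kp)-(c-2k^2q)W.
\]
It follows that $\zeta_1=\Delta x-y$ and $\zeta_2=\Delta x+y$ satisfy
\[
\zeta_i^2=\gamma_i-e_iW,\qquad e_1=c-2k^2q+2k\Delta,\quad e_2=c-2k^2q-2k\Delta,
\]
with $\gamma_1,\gamma_2$ independent of $x$. For $p=q=0$ we have $\zeta_1(b)=-\zeta_1(a)=b-a$ and $\zeta_2(a)=\zeta_2(b)=a+b$. Let $x_-<x_+$ be the zeros of $W$. By continuity, for small $(p,q)$ we have $\gamma_i>0$, $\zeta_1(x_\pm)=\pm\sqrt{\gamma_1}$ and $\zeta_2(x_\pm)=\sqrt{\gamma_2}$. Evaluating at a zero of $\zeta_1$ we find $e_1>0$, and in particular $c+2k>0$. Now
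\[
F_{w_*}=2\int_{x_-}^{x_+}\frac{dx}{\sqrt W}=\frac1\Delta\int_{x_-}^{x_+}\frac{\zeta_1'\,dx}{\sqrt W}+\frac1\Delta\int_{x_-}^{x_+}\frac{\zeta_2'\,dx}{\sqrt W}.
\]
A primitive of $\zeta_1'/\sqrt W$ is $\sqrt{e_1}\arcsin(\zeta_1/\sqrt{\gamma_1})$, so the first integral on the right is $\pi\sqrt{e_1}$. The second one is zero. Indeed, if $e_2=0$ then $\zeta_2$ is constant. Otherwise the integrand is the derivative of $G\circ\zeta_2$, where $G$ is a primitive of the locally integrable function $\zeta\mapsto\abs{e_2/(\gamma_2-\zeta^2)}^{1/2}$, and $\zeta_2(x_-)=\zeta_2(x_+)$.
\end{proof}

\begin{lema}\label{abel}
Assume that $F_w$ differs from an affine function by $O(p^2+q^2)$. Then, for $u_0=A$ and for $u_0=B$,
\[
w(u)=w'(u_0)(u-u_0)+O\bigl((u-u_0)^2\bigr)\quad\text{as }u\to u_0.
\]
\end{lema}

\begin{proof}
We treat $u_0=B$; for $u_0=A$ the roles of the two points are exchanged. Let $B'=\max J$. The function $m(u)=-w(u)/(u-A)$ extends continuously to $[A,B']$. It is negative on $[A,B)$, positive on $(B,B']$ and of class $C^1$ near $B$, with $m'(B)>0$. Let $m^{-1}$ be its local inverse at $B$ and define
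\[
\psi(q)=\int_A^{B'}\chi\bigl(q-m(u)\bigr)\frac{du}{\sqrt{u(u-A)}},\quad q\in\R.
\]
This function is locally integrable, it vanishes for $q\leq\min m$, and $\psi(q)=F_w(-Aq,q)$ for small $q$. Since $\int_\R\chi(y-q)\chi(q-m)dq$ equals $\pi$ if $m<y$ and $0$ otherwise, Tonelli's theorem gives, for small $y$,
\begin{equation}\label{inversion}
(\chi*\psi)(y)=\pi\int_A^{m^{-1}(y)}\frac{du}{\sqrt{u(u-A)}}.
\end{equation}

By hypothesis $\psi=\psi_1+\psi_2$ with $\psi_1\in C_c^\infty(\R)$ and $\psi_2(q)=O(q^2)$ as $q\to0$. The function $\chi*\psi_1$ is smooth. In the integral $(\chi*\psi_2)(y)$ the region $q\geq-2\abs y$ contributes $O(\abs y^{5/2})$. For $q<-2\abs y$ we have
\[
\chi(y-q)=\abs q^{-1/2}-\tfrac12y\abs q^{-3/2}+O\bigl(y^2\abs q^{-5/2}\bigr),
\]
and $\abs q^{-5/2}\psi_2(q)$ is integrable on $(-\infty,0)$. Extending the integrals of the first two terms to $(-\infty,0)$ produces another error $O(\abs y^{5/2})$. Hence $\chi*\psi$ differs from an affine function by $O(y^2)$. The integral in~\eqref{inversion} is a smooth function of its upper limit near $B$, with positive derivative, so $m^{-1}(y)=B+y/m'(B)+O(y^2)$. Taking $y=m(u)$ we obtain $m(u)=m'(B)(u-B)+O((u-B)^2)$, and the assertion follows.
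\end{proof}

For $\sigma\in C_c^\infty(\R^2)$ we define the smooth function
\begin{equation}\label{hat}
\widehat\sigma(u,v)=\iint\chi(v+p+qu)\,\sigma(p,q)\,dp\,dq=\iint\chi(y)\,\sigma(y-v-qu,q)\,dy\,dq.
\end{equation}

\begin{lema}\label{operator}
We have $\partial_v\widehat\sigma=-\widehat{\partial_p\sigma}$. Moreover, there is a linear differential operator $\mathcal M$ in the variables $(p,q)$, of order at most two and with polynomial coefficients, such that
\[
\partial_v^2\,\widehat{\mathcal M\sigma}=Q\,\partial_v^4\,\widehat\sigma\quad\text{for every }\sigma\in C_c^\infty(\R^2).
\]
\end{lema}

\begin{proof}
The following rules hold:
\[
\partial_v\widehat\sigma=-\widehat{\partial_p\sigma},\qquad u\,\partial_v\widehat\sigma=-\widehat{\partial_q\sigma},\qquad v\,\partial_v\widehat\sigma=\bigl(p\,\partial_p\sigma+q\,\partial_q\sigma+\tfrac32\sigma\bigr)^{\wedge}.
\]
The first two come from the last expression in~\eqref{hat}. The third is obtained by differentiating $\widehat\sigma(u,tv)=t^{3/2}\iint\chi(v+p+qu)\sigma(tp,tq)\,dp\,dq$ at $t=1$. Since $Q$ has degree two, the operator
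\[
\mathcal L=Q\,\partial_v^2-2Q_v\,\partial_v+3Q_{vv}
\]
is a linear combination of terms $u^iv^j\partial_v^n$ with $i+j\leq n\leq2$. Hence it is a polynomial of degree at most two in $\partial_v$, $u\partial_v$ and $v\partial_v$, and the three rules provide $\mathcal M$ with $\mathcal L\widehat\sigma=\widehat{\mathcal M\sigma}$. Finally, Leibniz's formula gives $\partial_v^2\circ\mathcal L=Q\,\partial_v^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{henon}]
Take a smooth function $\rho\geq0$ with integral one and support in $\abs p+\abs q\leq1$. Define
\[
\rho_\epsilon(p,q)=\epsilon^{-2}\rho(p/\epsilon,q/\epsilon),\qquad\sigma_\epsilon=-\partial_p\mathcal M\rho_\epsilon,\qquad G_\epsilon=\partial_v^4\,\widehat{\rho_\epsilon}=\widehat{\partial_p^4\rho_\epsilon}.
\]
By Lemma~\ref{operator}, $\partial_v\widehat{\sigma_\epsilon}=QG_\epsilon$. Hence Fubini's theorem yields
\begin{equation}\label{key}
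\iint(F_w-F_{w_*})\,\sigma_\epsilon\,dp\,dq=\int_JI_\epsilon(u)\frac{du}{\sqrt u},\qquad I_\epsilon(u)=\int_{w_*(u)}^{w(u)}Q(u,v)G_\epsilon(u,v)\,dv.
\end{equation}
The function $\sigma_\epsilon$ is orthogonal to the functions of $q$ alone, it is supported in $\abs p+\abs q\leq\epsilon$, and $\|\sigma_\epsilon\|_{L^1}=O(\epsilon^{-3})$. By the hypothesis and Lemma~\ref{model}, the left hand side of~\eqref{key} tends to zero with $\epsilon$.

Let $M=2\max\{1,\max J\}$, so that $\abs{p+qu}\leq M\epsilon/2$ for $u\in J$ and $(p,q)$ in the support of $\rho_\epsilon$. If $v\leq-M\epsilon$ then $G_\epsilon(u,v)=0$. If $v\geq M\epsilon$ then
\begin{equation}\label{positive}
G_\epsilon(u,v)=\frac{105}{16}\iint(v+p+qu)^{-9/2}\rho_\epsilon\,dp\,dq\geq(2v)^{-9/2}.
\end{equation}
Moreover $G_\epsilon=O(\epsilon^{-9/2})$ uniformly on $J\times\R$. For $v\geq M\epsilon$ this is seen from the integral in~\eqref{positive}. For $\abs v\leq M\epsilon$ it holds because $\partial_p^4\rho_\epsilon=O(\epsilon^{-6})$ and the integral of $\chi(v+p+qu)$ over the support of $\rho_\epsilon$ is $O(\epsilon^{3/2})$.

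Both profiles have simple zeros, so there is $M'>0$ such that, for small $\epsilon$, we have $\abs w,\abs{w_*}\geq M\epsilon$ at all points of $J$ whose distance to $\{A,B\}$ is at least $M'\epsilon$. At those points which lie outside $[A,B]$ we get $I_\epsilon=0$. At the points within distance $M'\epsilon$ of $\{A,B\}$, Lemma~\ref{abel} gives $w-w_*=O(\epsilon^2)$. As $Q(u,w_*(u))=0$, we also have $Q(u,v)=O(\epsilon^2)$ for $v$ between $w_*(u)$ and $w(u)$. Thus $I_\epsilon=O(\epsilon^{-1/2})$ there, and these points contribute $O(\epsilon^{1/2})$ to~\eqref{key}. Consequently the integral of $I_\epsilon(u)/\sqrt u$ over $[A+M'\epsilon,B-M'\epsilon]$ tends to zero. On this interval~\eqref{sign} and~\eqref{positive} imply
\[
I_\epsilon(u)\leq I(u):=\int_{w_*(u)}^{w(u)}Q(u,v)(2v)^{-9/2}dv\leq0.
\]
The function $I$ is continuous on $(A,B)$ and independent of $\epsilon$, so it vanishes identically. By~\eqref{sign} this means that $w=w_*$.
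\end{proof}

\section{Proof of Theorem~\ref{jet}}\label{sec:jet}

Let $w$ be the profile~\eqref{profile}. By~\eqref{TF}, the hypothesis~\eqref{flat} reads
\begin{equation}\label{flatF}
F_w(p,q)=T_0(1-q)^{-1/2}+o\bigl((\abs p+\abs q)^3\bigr).
\end{equation}
Theorem~\ref{henon} gives $w=w_*$ on $[A,B]$, and it remains to determine $k$ and $c$. For small $q\leq0$ the integrals $F_w(0,q)$ and $F_{w_*}(0,q)$ only involve points of $[A,B]$, so they are equal. Let $\mu,\nu\in\CC$ satisfy $\mu+\nu=\sqrt{c+2k}$ and $\mu\nu=k$. Then $\mu^2+\nu^2=c$ and $\Delta^2=(1-\mu^2q)(1-\nu^2q)$. As one checks by squaring, the formula in Lemma~\ref{model} can be written as
\begin{align*}
F_{w_*}(0,q)&=\frac{\pi\mu}{\sqrt{1-\mu^2q}}+\frac{\pi\nu}{\sqrt{1-\nu^2q}}\\
&=\pi\sqrt{c+2k}\,\Bigl(1+\tfrac12(c-k)q+\tfrac38(c^2-ck-k^2)q^2+O(q^3)\Bigr).
\end{align*}
A comparison with~\eqref{flatF} shows that
\[
T_0=\pi\sqrt{c+2k},\qquad c-k=1,\qquad c^2-ck-k^2=1.
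\]
Hence $k^2=k$. If $k=1$ then $c=2$ and $T_0=2\pi$. By~\eqref{Q} the positive root of $Q(x^2,\cdot)$ is $w(x^2)=(x-a)(b-x)$, and~\eqref{profile} gives $\Phi'(x)=-(a+b)/(2\lambda_0)$. If $k=0$ then $c=1$ and $T_0=\pi$. Now $w(u)=A+B-u-AB/u$ and $\Phi'(x)=-(AB/\lambda_0)x^{-3}$. This proves~\eqref{laws}.

To prove the last assertion of the Theorem we consider
\[
\Phi(x)=-x+\varphi(x),\qquad\varphi(x)=\sum_{n=2}^7d_n(x-1)^n,\qquad(h_0,\lambda_0)=(-\tfrac38,1).
\]
For $\varphi=0$ the solutions are $x=\lambda+\sqrt y\cos\theta$, where $y=2h+\lambda^2$, so $T\equiv2\pi$ and $[a,b]=[\frac12,\frac32]$. We use $l=\lambda-1$ and $y$ as coordinates. The period is a smooth function of $(l,y,d_2,\dots,d_7)$ near $(0,\frac14,0,\dots,0)$. Let $\mathcal T(d_2,\dots,d_7)\in\R^5$ be the vector formed by its first and second derivatives with respect to $(l,y)$ at $(0,\frac14)$. Then $\mathcal T(0)=0$, and we are going to show that the Jacobian matrix of $\mathcal T$ with respect to $(d_2,\dots,d_6)$ is invertible at the origin.

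The period is the derivative with respect to $h$ of the area $2\int\sqrt{2(h-V_\lambda)}\,dx$, whose first variation at $\varphi=0$ is $-\lambda\int_0^{2\pi}\varphi(\lambda+\sqrt y\cos\theta)d\theta$. For $d_7=0$ the first variation of $T$ is therefore $-4\pi(1+l)\Gamma$, with
\[
\Gamma=\tfrac12d_2+\tfrac32d_3l+d_4\bigl(3l^2+\tfrac34y\bigr)+d_5\bigl(5l^3+\tfrac{15}4ly\bigr)+d_6\bigl(\tfrac{15}2l^4+\tfrac{45}4l^2y+\tfrac{15}{16}y^2\bigr).
\]
If $(d_2,\dots,d_6)$ lies in the kernel of the Jacobian matrix, then $\Gamma$ agrees to second order at $(0,\frac14)$ with $\gamma/(1+l)$ for some constant $\gamma$. The conditions $\Gamma_{yy}=\Gamma_{ly}=\Gamma_y=0$ give successively $d_6=d_5=d_4=0$. Then $2\gamma=\Gamma_{ll}=0$, and so $d_2=d_3=0$. By the implicit function theorem, $\mathcal T$ has zeros with $d_7\neq0$ small. Each of them defines a polynomial $\Phi$ of degree seven such that $T=T_0+O(\delta^3)$, and for which~\eqref{laws} is false.\qed

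\section{Proof of Theorem~\ref{density}}\label{sec:density}

Under the present assumptions we do not know that $T$ has a Taylor expansion, so Theorem~\ref{jet} cannot be applied directly. We will first prove that the graph of the profile~\eqref{profile} over $[A,B]$ lies on a conic.

Consider the affine functions of $(u,v)$
\[
\alpha=w'(A)(u-A)-v,\qquad\beta=w'(B)(u-B)-v,
\]
which vanish on the tangent lines to the graph $v=w(u)$ at its two ends. Under an integral sign, functions of $(u,v)$ are always evaluated on this graph. Near $u=A$ we have $\beta>0$, and $\xi=v/\beta$ is a $C^1$ coordinate on the graph, positive for $u>A$. In this coordinate we write $\alpha/\beta=f(\xi)$. In the same way, near $u=B$ the quotient $v/\alpha$ is a coordinate, positive for $u<B$, and $\beta/\alpha=g(v/\alpha)$. The functions $f$ and $g$ are $C^1$. Since $w'$ is differentiable at $A$ and $B$,
\begin{equation}\label{fg}
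f(0)=g(0)=0,\qquad f'(s)=O(s),\qquad g'(t)=O(t).
\end{equation}
In particular $Z=\alpha\beta/v^2$, which equals $f(\xi)/\xi^2$ near $A$, is bounded on the graph over $(A,B)$.

For small $s,t$ we define the affine function
\[
\ell_{s,t}=\bigl(1-f(s)g(t)\bigr)v-\bigl(s-tf(s)\bigr)\beta-\bigl(t-sg(t)\bigr)\alpha.
\]
On the graph, near $A$, it takes the form
\begin{equation}\label{nearA}
\ell_{s,t}=\beta\Bigl[\xi-s-t\bigl(f(\xi)-f(s)\bigr)+g(t)\bigl(sf(\xi)-\xi f(s)\bigr)\Bigr],
\end{equation}
and a symmetric formula holds near $B$. So $\ell_{s,t}=0$ is the chord joining the points with coordinates $s$ and $t$. Let us write $\ell_{s,t}=\kappa\,(v+p+qu)$. Then $\kappa,p,q$ are $C^1$ functions of $(s,t)$, $\kappa(0,0)=1$ and
\[
p+qu=-s\,w'(B)(u-B)-t\,w'(A)(u-A)+o(\abs s+\abs t).
\]
Hence $(s,t)\mapsto(p,q)$ is a local $C^1$ diffeomorphism, and the origin is a density point of the set $S$ of those $(s,t)$ for which $T=T_0$. Put
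\[
H(s,t;X,Y)=\Bigl[1-f(s)g(t)-\bigl(s-tf(s)\bigr)Y-\bigl(t-sg(t)\bigr)X\Bigr]^{-1/2}
\]
and $X_0=-1-w'(A)$, $Y_0=-1-w'(B)$, $Z_0=X_0Y_0$. The number $\kappa(1-q)$ is the coefficient of $v$ in $\ell_{s,t}$ minus the coefficient of $u$, so it equals $H(s,t;X_0,Y_0)^{-2}$. From~\eqref{TF} we obtain
\begin{equation}\label{onS}
\int_A^B\chi(\ell_{s,t})\frac{du}{\sqrt u}=T_0\,H(s,t;X_0,Y_0)\quad\text{if }(s,t)\in S,\ s>0,\ t>0.
\end{equation}

We are going to take divided differences in~\eqref{onS}. For every small $\epsilon>0$ there are numbers
\[
s_i,t_i\in\bigl(2i\epsilon,(2i+1)\epsilon\bigr),\quad i=0,1,2,
\]
such that the nine points $(s_i,t_j)$ belong to $S$. Indeed, if the six numbers are chosen independently and uniformly, each of the nine conditions fails with a probability which tends to zero with $\epsilon$. For $n=0,1,2$ let $\mathcal D_n$ denote the divided difference in $s$ at $s_0,\dots,s_n$ composed with the divided difference in $t$ at $t_0,\dots,t_n$. If $\Psi$ is smooth on $[0,5\epsilon]^2$, then $\mathcal D_n\Psi$ is the value of $(n!)^{-2}\partial_s^n\partial_t^n\Psi$ at some point of this square.

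When computing $\mathcal D_n$ we may replace $f(s)$ and $g(t)$ by the polynomials $f_\epsilon(s)$ and $g_\epsilon(t)$ of degree at most two which interpolate them at the three nodes. By~\eqref{fg} and Lagrange's formula, the coefficients of degree $j$ of these polynomials are $O(\epsilon^{2-j})$. From now on $\epsilon\to0$ along a sequence for which $f_\epsilon\to f_2s^2$ and $g_\epsilon\to g_2t^2$, with $f_2,g_2\in\R$. Then $\mathcal D_nH$ converges, locally uniformly in $(X,Y)$, to the coefficient of $s^nt^n$ in the Taylor series of
\[
\bigl[1-sY-tX+f_2s^2tY+g_2st^2X-f_2g_2s^2t^2\bigr]^{-1/2}.
\]
This coefficient is $P_n(XY)$, where
\[
P_0=1,\qquad P_1(Z)=\tfrac34Z,\qquad P_2(Z)=\tfrac{105}{64}Z^2-\tfrac34(f_2+g_2)Z+\tfrac12f_2g_2.
\]

\begin{lema}\label{limit}
For $n=0,1,2$,
\[
\int_A^B\mathcal D_n\chi(\ell_{s,t})\frac{du}{\sqrt u}\longrightarrow\int_A^BP_n(Z)\frac{du}{\sqrt{u\,w(u)}}.
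\]
\end{lema}

\begin{proof}
On a compact subinterval of $(A,B)$ we have $\chi(\ell_{s,t})=v^{-1/2}H(s,t;\alpha/v,\beta/v)$ for small $s,t$, so the integrands converge uniformly there. It remains to control the two ends, and by symmetry we only consider $A$. There we can integrate with respect to $\xi\in(0,\xi_0]$, with $\xi_0$ small and fixed.

Assume first that $\xi\leq10\epsilon$. By~\eqref{nearA}, for $\xi\neq s_i$ and $t\in\{t_0,t_1,t_2\}$,
\[
\chi(\ell_{s_i,t})=\beta^{-1/2}\chi(\xi-s_i)\Bigl[1-tm+g_\epsilon(t)\bigl(s_im-f(s_i)\bigr)\Bigr]^{-1/2},\qquad m=\frac{f(\xi)-f(s_i)}{\xi-s_i}.
\]
From~\eqref{fg} we get $m=O(\epsilon)$ and $s_im-f(s_i)=O(\epsilon^2)$. Hence, for $n\leq2$, the $n$-th derivative of the last factor with respect to $t\in[0,5\epsilon]$ is $O(\epsilon^n)$. The weights of the divided difference in $s$ are $O(\epsilon^{-n})$. Therefore $\mathcal D_n\chi(\ell_{s,t})=O\bigl(\sum_i\chi(\xi-s_i)\bigr)$, and the integral over $0<\xi\leq10\epsilon$ is $O(\epsilon^{1/2})$.

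Assume now that $10\epsilon\leq\xi\leq\xi_0$. In~\eqref{nearA} we replace $f(s)$ and $g(t)$ by their interpolants and leave $f(\xi)=Z\xi^2$ unchanged. The result is $\beta\,\xi\,L(s/\xi,\xi t)$, where
\[
L(\tilde s,\tilde t)=1-\tilde s-\tilde t\bigl(Z-\tilde f(\tilde s)\bigr)+\tilde g(\tilde t)\bigl(\tilde sZ-\tilde f(\tilde s)\bigr),\qquad\tilde f(\tilde s)=\xi^{-2}f_\epsilon(\xi\tilde s),\quad\tilde g(\tilde t)=\xi^2g_\epsilon(\tilde t/\xi).
\]
The coefficients of the polynomial $L$ are bounded uniformly in $\epsilon$ and $\xi$. For $(s,t)\in[0,5\epsilon]^2$ we have $0\leq\tilde s\leq\frac12$, $\tilde t=O(\epsilon)$ and $\tilde g(\tilde t)=O(\epsilon^2)$, so $L\geq\frac14$ if $\epsilon$ is small. Since $\partial_s^n\partial_t^n=\partial_{\tilde s}^n\partial_{\tilde t}^n$, we conclude that $\mathcal D_n\chi(\ell_{s,t})=O(\xi^{-1/2})$ uniformly in this region. The lemma follows by dominated convergence.
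\end{proof}

We apply $\mathcal D_n$ to~\eqref{onS} and pass to the limit. As $P_n$ has degree exactly $n$, we obtain
\[
\int_A^BZ^n\frac{du}{\sqrt{u\,w(u)}}=T_0Z_0^n\quad(n=0,1,2),\qquad\text{and so}\qquad\int_A^B(Z-Z_0)^2\frac{du}{\sqrt{u\,w(u)}}=0.
\]
Thus the graph of $w$ over $[A,B]$ lies on the conic $\alpha\beta-Z_0v^2=0$. A $C^1$ graph with different slopes at its ends cannot be contained in the union of two lines, hence $Z_0\neq0$. The affine functions $\alpha,\beta,v$ are linearly independent, so the conic is non-singular. The gradient of $\alpha\beta-Z_0v^2$ along the graph is then non-zero and orthogonal to $(1,w')$, and its second component cannot vanish. By the implicit function theorem $w$ is analytic on $(A,B)$.

For small $\epsilon_0$, the square $0<s,t<\epsilon_0$ corresponds to a connected open set of parameters $(h,\lambda)$ whose oscillations are contained in $(a,b)$. On this set $T$ is analytic and equals $T_0$ on a subset of positive measure, so it is constant. Theorem~\ref{jet} applies to each of these oscillations. Letting $s=t\to0^+$ they increase to $(a,b)$, and~\eqref{laws} follows.\qed

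\section{Proof of Theorem~\ref{bertrand}}\label{sec:bertrand}

We use Clairaut's variable $x=1/r$, where $z=re^{i\theta}$, and the family~\eqref{family} defined by
\[
\Phi'(x)=-x^{-3}\phi(x^{-2}).
\]
With this choice~\eqref{laws} says that the force is exceptional on the annulus $1/b\leq r\leq1/a$. The angular momentum $C=r^2\dot\theta$ and the energy $E=\frac12\abs{\dot z}^2+\Phi(1/r)$ are constant along solutions. When $C\neq0$ we put $\lambda=1/C^2$ and $h=E/C^2$, and then
\begin{equation}\label{radial}
\lambda\dot r^2=2\bigl(h-V_\lambda(x)\bigr),\qquad\lambda\ddot r=x^2V_\lambda'(x).
\end{equation}
Uniqueness for the initial value problem is not assumed: a point belongs to $\mathcal P$ if at least one solution through it is periodic.

Let $\Omega$ be the open subset of the phase space where $C\neq0$ and $\dot r\neq0$, and define $\Pi(z,\dot z)=(h,\lambda)$ on $\Omega$. For fixed $z$ the pair $(C,\dot r)$ is a system of linear coordinates for $\dot z$, and~\eqref{radial} shows that $\Pi(z,\cdot)$ is a local diffeomorphism. Hence $\Pi$ is an open map, and the preimage of a null set is null, both in $\Omega$ and in each fiber $\{z\}\times\CC$. Let $\mathcal O$ be the set of points of $\Omega$ for which $1/\abs z$ lies in an oscillation of $V_\lambda$ with energy $h$. This oscillation is unique and contains $1/\abs z$ in its interior. The set $\mathcal O$ is open, and the oscillations of nearby points are obtained by continuation.

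\begin{claim}\label{c1}
The set $\mathcal P\setminus\mathcal O$ has measure zero, both in the phase space and in each fiber $\{z\}\times\CC$.
\end{claim}

Let $\mathcal N$ be the set of pairs $(h,\lambda)$ such that $h$ is a critical value of $V_\lambda$. It is $\sigma$-compact. Since Sard's theorem holds for $C^1$ functions of one variable, Fubini's theorem shows that $\mathcal N$ is null. Take a periodic solution through a point of $\Omega\setminus\Pi^{-1}(\mathcal N)$ and let $[a,b]$ be the range of $x(t)$. By~\eqref{radial}, $V_\lambda\leq h$ on $[a,b]$ with equality at the end points. As $h$ is a regular value, $[a,b]$ is an oscillation. So $\mathcal P\setminus\mathcal O$ is contained in the union of $\Pi^{-1}(\mathcal N)$ and the complement of $\Omega$, which proves the claim.

The next fact is classical, compare~\cite[Lemma~4.1]{OR}.

\begin{claim}\label{c2}
For a periodic solution through a point of $\mathcal O$, the range of $x(t)$ is the corresponding oscillation $[a,b]$, and $T(h,\lambda)\in\pi\Q$.
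\end{claim}

The range is a non-degenerate compact subinterval of $[a,b]$, because $[a,b]$ is a component of $\{V_\lambda\leq h\}$. At its end points $V_\lambda=h$, so it is the whole of $[a,b]$. By~\eqref{radial}, $\dot r$ vanishes only when $x\in\{a,b\}$, and then $\ddot r\neq0$. Thus, during one period of the solution, $x(t)$ goes monotonically from one end to the other and back a finite number $n\geq1$ of times. Since $\abs{d\theta}=\abs{dx}/\sqrt{2(h-V_\lambda(x))}$ and $\dot\theta$ has constant sign, the angle changes by $\pm nT(h,\lambda)$. This number must be in $2\pi\Z$.

\begin{claim}\label{c3}
Every interior point of $\mathcal P$ belongs to $\mathcal E$.
\end{claim}

Let $\mathcal U\subset\mathcal P$ be an open neighborhood of $(z_0,\dot z_0)$ and let $\omega\in\mathcal U\cap\mathcal O$. By Claim~\ref{c2} and the openness of $\Pi$, the continuous function $T$ takes values in $\pi\Q$ near $\Pi(\omega)$, so it is constant there. By Theorem~\ref{jet} the force is exceptional on the closed annulus swept by a periodic solution through $\omega$.

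Claim~\ref{c1} allows us to choose $\omega$ with position $z_0$. Hence $\phi$ agrees with an exceptional law $\phi_0$ near $\abs{z_0}^2$. Let $I$ be the largest interval containing $\abs{z_0}$ on which $\phi(r^2)=\phi_0(r^2)$; it is closed in $(0,\infty)$. We shrink $\mathcal U$ so that all its points have radius in the interior of $I$. Two different exceptional laws cannot agree on an interval, so the law found above is $\phi_0$ for every $\omega\in\mathcal U\cap\mathcal O$. In other words, the solutions of the model problem $\ddot z=-\phi_0(\abs z^2)z$ starting in $\mathcal U\cap\mathcal O$ have radius in $I$ for all time. By Claim~\ref{c1} this set is dense in $\mathcal U$, and by continuous dependence all model solutions starting in $\mathcal U$ have radius in $I$ as long as they are defined. The time-$t$ maps of the model flow are open, so these radii actually lie in the interior of $I$.

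In that region~\eqref{central} coincides with the model problem and has uniqueness. Therefore a periodic solution of~\eqref{central} through $(z_0,\dot z_0)$ agrees with the model solution on the maximal interval of the latter. This interval is $\R$, because the solution remains in a compact subset of the phase space. Hence $(z_0,\dot z_0)\in\mathcal E$. Since $\mathcal E$ is open and contained in $\mathcal P$, assertion $(i)$ is proved.

\begin{claim}\label{c4}
If $\phi$ is differentiable almost everywhere, then $(\mathcal P\cap\mathcal O)\setminus\mathcal E$ has measure zero.
\end{claim}

The maximal non-degenerate intervals on which $\Phi'$ has one of the forms~\eqref{laws} have disjoint interiors, so there are at most countably many. Let $\mathcal X\subset(0,\infty)$ be a null set containing their end points and the points where $\Phi'$ is not differentiable. We cover $\mathcal O$ by countably many open sets $\mathcal U$, on each of which the oscillations are given by a single continuation $[a(h,\lambda),b(h,\lambda)]$, $(h,\lambda)\in\Pi(\mathcal U)$. Since $\partial_ha$ and $\partial_hb$ do not vanish, we have $a,b\notin\mathcal X$ for almost every $(h,\lambda)$. The set $\{T\in\pi\Q\}$ is a countable union of level sets, and by Lebesgue's theorem almost every point of it is a density point of its own level set. At such a point, if $a,b\notin\mathcal X$, Theorem~\ref{density} gives~\eqref{laws}, and by the choice of $\mathcal X$ the same formula holds in a neighborhood of $[a,b]$. In view of Claim~\ref{c2}, $(\mathcal P\cap\mathcal U)\setminus\mathcal E$ is contained in the preimage by $\Pi$ of a null set. This proves the claim, which together with Claim~\ref{c1} gives $(ii)$.\qed

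\begin{proof}[Proof of Corollary~\ref{global}]
Whenever $\phi(r^2)>0$ there is a circular motion of radius $r$, and by Theorem~\ref{bertrand}$(i)$ the function $\phi$ is exceptional near $r^2$. Fix one such radius, let $\phi_0$ be the corresponding law, and let $I$ be the largest interval of radii around it on which $\phi(r^2)=\phi_0(r^2)$. If $I$ had an end point $r_1\in(0,\infty)$, then $\phi(r_1^2)=\phi_0(r_1^2)>0$ by continuity. So $\phi$ would be exceptional near $r_1^2$, necessarily with the same law, against the maximality of $I$. Hence $I=(0,\infty)$.
\end{proof}

\end{document}
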